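\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\msh{{\mathscr H}}
\def\me{{\mathbb E}}
\def\mr{{\mathbb R}}
\def\mp{{\mathbb P}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\title[Kernel asymptotics along abnormal curves]{Small-time kernel asymptotics along abnormal curves for equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density $p(t;x,y)$ of a hypoelliptic equation driven by a planar fractional Brownian motion when $x$ and $y$ are joined by a short regular abnormal curve of corank one. The behaviour changes at $H=1/2$. For $H>1/2$ the abnormal curve minimizes the control distance $d_H$, and
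\[
-\log p(t;x,y)-\frac{d_H^2(x,y)}{2t^{2H}}\asymp t^{-\frac{2H}{3-2H}},\qquad t\to0,
\]
so that no expansion of Ben Arous type exists. For $1/4<H<1/2$ and generic vector fields, the abnormal curve is not a minimizer, however short it is. If $x$ is a Martinet or an Engel point, the bound $p(t;x,y)\ge c\,t^{-nH}\exp(-d_H^2(x,y)/2t^{2H})$ then holds at every $y\neq x$ near $x$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the small-time behaviour of the law of the solution of
\begin{equation}\label{sde}
X_t=x+\int_0^tV_1(X_s)\,dB^1_s+\int_0^tV_2(X_s)\,dB^2_s
\end{equation}
in $\mr^n$. Here $B$ is a planar fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, $H\ne1/2$. The equation is taken in the sense of Young or of rough paths. The vector fields are $C^\infty$-bounded, and their brackets up to some fixed length span $\mr^n$ uniformly. Then $X_t$ has a smooth density $p(t;x,\cdot)$, see \cite{BH,CHLT}.

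Let $(\msh,\|\cdot\|)$ be the Cameron--Martin space of $B$ on $[0,1]$. Let $\Phi(k)$ be the value at time one of the solution of \eqref{sde} with $B$ replaced by $k$. The control distance is
\[
d_H(x,y)=\min\{\|k\|:\ k\in\msh,\ \Phi(k)=y\}.
\]
A control $k$ is \emph{singular} if $D\Phi(k)$ is not onto. The known expansions of $p$ give in particular
\begin{equation}\label{gauss}
p(t;x,y)\ge c\,t^{-nH}\exp\Big(-\frac{d_H^2(x,y)}{2t^{2H}}\Big)\quad\text{for small }t,
\end{equation}
but their hypotheses exclude singular minimizers. We investigate what happens at the endpoints of singular controls.

The basic singular controls are built as follows. Let $\vec V_i$ be the lift of $V_i$ to the cotangent bundle, and put
\[
\pi_i(z,\lambda)=\langle\lambda,[V_i,[V_1,V_2]](z)\rangle,\qquad i=1,2.
\]
Suppose that $V_1(x),V_2(x)$ are independent. Suppose also that a covector $\lambda_0$ at $x$ annihilates $V_1,V_2,[V_1,V_2]$, and that $(\pi_1,\pi_2)(x,\lambda_0)\neq0$. The law of $B$ is invariant under orthogonal maps, so we may assume $\pi_1(x,\lambda_0)=0$. For small $|s|$, let $(\gamma(s),\lambda(s))$ be the integral curve of $\vec V_1-(\pi_1/\pi_2)\vec V_2$ through $(x,\lambda_0)$, and let
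\[
G(s)=-\int_0^s\frac{\pi_1}{\pi_2}(\gamma(r),\lambda(r))\,dr .
\]
Then $G(0)=G'(0)=0$, and $\gamma$ is the trajectory driven by the planar curve $(s,G(s))$. The covector $\lambda(s)$ annihilates $V_1,V_2,[V_1,V_2]$ along $\gamma$, so every parametrization of the planar curve is a singular control. Following \cite{LS}, we call $\gamma$ a \emph{regular abnormal curve}. Its \emph{curvature} is $\varkappa=G''(0)$. It has \emph{corank one} if, for every small $\ell>0$, the multiples of $\lambda_0$ are the only covectors whose transport along $\gamma([0,\ell])$ annihilates $V_1$ and $V_2$.

\begin{theorem}\label{main}
Let $\gamma$ be a regular abnormal curve of corank one. There is $\ell_0>0$ such that the following holds for $y=\gamma(\ell)$, $0<\ell<\ell_0$.
\begin{enumerate}
\item Let $H>1/2$. The minimizer in the definition of $d_H(x,y)$ is unique, and its trajectory is the arc $\gamma([0,\ell])$. There are $c,C>0$ such that, for small $t$,
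\begin{equation}\label{stretched}
\exp\Big(-Ct^{-\frac{2H}{3-2H}}\Big)\le p(t;x,y)\exp\Big(\frac{d_H^2(x,y)}{2t^{2H}}\Big)\le\exp\Big(-c\,t^{-\frac{2H}{3-2H}}\Big).
\end{equation}
\item Let $1/4<H<1/2$ and $\varkappa\ne0$. No minimizer has its trajectory contained in $\gamma$.
\end{enumerate}
\end{theorem}

In dimensions three and four we can treat all points near $x$. Suppose that $V_1(x),V_2(x)$ are independent, that $V_1,V_2,[V_1,V_2]$ span a hyperplane at $x$, and that the brackets of length at most three span $\mr^n$ at $x$. Then $x$ is called a \emph{Martinet point} if $n=3$, and an \emph{Engel point} if $n=4$. Exactly one regular abnormal curve $\gamma$ passes through such a point.

\begin{theorem}\label{local}
Let $x$ be a Martinet or an Engel point. There is a neighbourhood $\mathcal O$ of $x$ such that, for $y\in\mathcal O\setminus\{x\}$ and with constants depending on $y$:
\begin{enumerate}
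\item if $1/4<H<1/2$ and $\varkappa\neq0$, then \eqref{gauss} holds;
\item if $H>1/2$, then \eqref{gauss} holds when $y\notin\gamma$, and \eqref{stretched} holds when $y\in\gamma$.
\end{enumerate}
\end{theorem}

The condition $\varkappa\ne0$ is generic. Indeed, rotating $(V_1,V_2)$ by a variable angle $\vartheta$ with $\vartheta(x)=0$ changes $\varkappa$ by $-V_1\vartheta(x)$.

For Brownian motion, the off-diagonal expansion under H\"ormander's condition is due to Ben Arous \cite{BA}. Its extensions to the cut locus \cite{BBN,NS} exclude abnormal minimizers. Baudoin and Ouyang \cite{BO} proved the first fractional expansion, for $H>1/2$ and elliptic systems satisfying certain structure equations. Inahama \cite{In1,In2} treated general elliptic systems for $H>1/3$. Inahama and Naganuma \cite{IN} treated hypoelliptic systems for $1/4<H\le1/2$, assuming that the minimizer is unique, non-degenerate and not singular. Baudoin, Ouyang and Zhang \cite{BOZ} proved $\limsup t^{2H}\log p\le-d_H^2/2$ at all points, together with a lower bound in which only non-singular controls compete. Geng, Ouyang and Tindel \cite{GOT} obtained a sharp lower bound in the region $d_H(x,y)\le t^H$. For $H\neq1/2$ we know of no earlier estimate beyond the logarithmic scale at the endpoint of a singular minimizer.

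Two driving components is the natural setting for this question. Montgomery \cite{Mo} discovered that abnormal curves can minimize sub-Riemannian length, and Liu and Sussmann \cite{LS} proved that all short regular abnormal arcs of rank two distributions do. Generic structures of rank three or more have no abnormal length minimizers \cite{CJT}. Theorem \ref{main} shows that the theorem of Liu and Sussmann survives above $H=1/2$ and fails below.

We explain the exponents informally on the example
\begin{equation}\label{example}
V_1=\partial_1-\varkappa\sin(x_1)\,\partial_2+\sin^2(x_2)\,\partial_3,\qquad V_2=\partial_2,\qquad x=0,
\end{equation}
for which $\gamma(s)=(s,0,0)$. For a driver $b$, put $\xi=b^1$ and $\eta=b^2-G(b^1)$. The third coordinate of the endpoint is $\int\sin^2\eta\,d\xi$. A path with $\eta\not\equiv0$ can therefore end on $\gamma$ only if $\xi$ runs backwards somewhere, that is, if $b$ makes a loop. Such loops are familiar from the geodesics of the flat Martinet space \cite{ABCK}. A loop of size and duration $\tau$ cancels an amount $\tau^3$ and has energy $\tau^{2-2H}$. With noise of intensity $\eps$, the loop has log-probability of order $-\tau^{2-2H}/\eps^2$. The confinement $\int\eta^2\,dt\le\tau^3$ has log-probability of order $-(\eps^2/\tau^3)^{1/2H}$. The two balance at $\tau=\eps^{2/(3-2H)}$, which gives \eqref{stretched}.

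The second part of Theorem \ref{main} comes from the non-local nature of the Cameron--Martin norm, which creates a singularity at time zero. Leaving the planar curve by $r^{H+1/2}$ during an initial time $r$ saves an energy of order $r$. When $H<1/2$, the path travels a distance $r^{2H}$ during this time, so the error in the third coordinate is $r^{1+4H}$. The loop that cancels it has energy $r^{(1+4H)(2-2H)/3}$. This is $o(r)$ exactly when $(4H-1)(1-2H)>0$.

Section 2 collects the tools. Section 3 solves the control problem and contains the pathwise estimates. Section 4 derives the bounds on the density. Two technical proofs are placed in the Appendix.

\begin{remark}
Some curvature is needed in Theorem \ref{main}(2). In \eqref{example} with $\varkappa=0$, the constraint $k^1(1)=\ell$ alone forces $\|k\|\ge\ell$, and equality is attained by a parametrization of $\gamma$, for every $H$.
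\end{remark}

\begin{remark}
We determine the order of the correction in \eqref{stretched} but not its constant, and we do not prove a power-law upper bound to accompany \eqref{gauss}. The value $H=1/2$ is borderline for both of our arguments and is not considered.
\end{remark}

\section{Preliminaries}

\subsection{The Cameron--Martin space}
Put $m=H+1/2$. We write $W^r$ for the $L^2$ Sobolev space of order $r$ on $(0,1)$, $|\cdot|_q$ for the norm of $L^q(0,1)$, and $\|\cdot\|_\alpha$ for the H\"older norm. The same notation serves for scalar and planar paths. The following facts are standard \cite{FV,Nu,Pi}.

We have $\msh=\{f\in W^m:f(0)=0\}$, with equivalent norms. More precisely, $\|f\|$ is a constant multiple of the least homogeneous Sobolev seminorm of order $m$ of an extension of $f$ to $\mr$. In particular, for $\phi\in C_c^\infty(\mr)$,
\begin{equation}\label{scale}
\|\phi((\cdot-t_0)/r)\|\le C_\phi\,r^{-H}
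\end{equation}
whenever this function is supported in $(0,1)$. The path
\[
R_t=\tfrac12\big(1+t^{2H}-(1-t)^{2H}\big)
\]
satisfies $\langle R,f\rangle=f(1)$ and $\|R\|=1$. The space $\msh$ embeds compactly into the paths of finite $q$-variation, for some $q<2$ with $1/q+H>1$. Hence minimizers exist. For $H>1/2$, the dual of the embedding of $L^{1/H}$ into the space of Wiener integrands reads
\begin{equation}\label{HLS}
|\dot k|_{1/(1-H)}\le C\|k\| .
\end{equation}
For $r>1/2$ the space $W^r$ is an algebra, and composition with a smooth function $F$ is a smooth map of $W^r$. On bounded sets, the derivatives of this map are controlled by finitely many derivatives of $F$ on a bounded interval \cite{RS}.

We fix some parameters. If $H>1/2$, we choose
\[
\tfrac12<\alpha<H,\qquad H-\alpha\le\tfrac1{100},\qquad 1-\alpha<\delta<\tfrac12 .
\]
If $H<1/2$, we choose $\delta<H$ so close to $H$ that
\begin{equation}\label{delta}
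H+\delta>\tfrac12,\qquad (1+3H+\delta)(2-2H)>3 .
\end{equation}
This is possible because $(1+4H)(2-2H)-3=(4H-1)(1-2H)>0$. In both cases $0<\delta<1/2$, $m-\delta>1/2$ and $m+\delta>1$.

The covariance operator of $\dot B$ on $(0,1)$ is a multiple of the truncation of the Fourier multiplier $|D|^{2-2m}$. By the theorem of Vishik and Eskin \cite{VE,Es}, for $|\delta|<1/2$ it is an isomorphism from the elements of $W^{1-m+\delta}(\mr)$ supported in $[0,1]$ onto $W^{m-1+\delta}$. If it maps $\psi$ to $\dot f$, then $\langle f,\phi\rangle=\int\psi\,d\phi$. So for $f\in\msh$,
\begin{equation}\label{shift}
\|f\|_{W^{m+\delta}}\asymp\sup\big\{\langle f,\phi\rangle:\ \phi\in\msh,\ \|\phi\|_{W^{m-\delta}}\le1\big\},
\end{equation}
the two sides being finite together. In particular $R\in W^{m+\delta}$.

\subsection{Pathwise and Gaussian estimates}
We use two facts on Young equations \cite{FV}. Let the drivers range over a bounded set in $q$-variation, $q<2$. Then the solution depends on the driver in a Lipschitz way. Moreover, on every interval, the $q$-variation of the solution is at most a constant times that of the driver.

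For $k\in\msh$, $\langle k,B\rangle$ denotes the Wiener integral, taken in a linear version. We use the Cameron--Martin theorem and Anderson's inequality. We also use Borell's inequality \cite{Bo}: if $\mp(\Omega_0)\ge1/2$ and $\rho(\omega)=\inf\{\|k\|:\omega-k\in\Omega_0\}$, then $\mp(\rho>r)\le e^{-r^2/2}$. The Gaussian correlation inequality \cite{Ro} states that $\mp(\Omega\cap\Omega')\ge\mp(\Omega)\mp(\Omega')$ for symmetric convex sets. Finally, for small $r$ (see \cite{Br,LiS}),
\begin{equation}\label{ball}
\mp(|B|_\infty\le r)\ge\exp(-Cr^{-1/H}),\qquad \mp(|B^2|_2\le r)\le\exp(-cr^{-1/H}).
\end{equation}

By self-similarity, $p(t;x,\cdot)$ is the density of $\Phi(t^HB)$. The next lemma turns exact steering into a lower bound. The use of finitely many Cameron--Martin directions for this purpose is classical, see \cite{BL}.

\begin{lemma}\label{average}
Let $\zeta\mapsto g^\zeta$ be an affine map from $[-1,1]^n$ to $\msh$, and put
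\[
\mathcal D(\zeta,\omega)=\exp\big(-\langle g^\zeta,\omega\rangle-\tfrac12\|g^\zeta\|^2\big).
\]
Suppose that, for almost every $\omega$ in an event $\Omega$, the map $\zeta\mapsto\Phi(t^H(\omega+g^\zeta))$ is $L$-Lipschitz and takes the value $y$ at a point $\zeta^*(\omega)$ where $\mathcal D\ge D_0$. Then $p(t;x,y)\ge c_nL^{-n}D_0\,\mp(\Omega)$.
\end{lemma}

\begin{proof}
By the Cameron--Martin theorem and Fubini's theorem,
\[
\mp(|X_t-y|\le r)=2^{-n}\,\me\int_{[-1,1]^n}\mathbf 1\{|\Phi(t^H(B+g^\zeta))-y|\le r\}\,\mathcal D(\zeta,B)\,d\zeta .
\]
On $\Omega$, the indicator equals one when $|\zeta-\zeta^*|\le r/L$. Divide by $r^n$, let $r\to0$, and use Fatou's lemma and the continuity of $\mathcal D$ in $\zeta$.
\end{proof}

\section{The control problem near an abnormal curve}

Throughout this section $\gamma$ is as in Theorem \ref{main}, $y=\gamma(\ell)$, and $\ell>0$ is small. We extend $G$ to a smooth function with compact support.

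\subsection{A normal form}
The following coordinates are a variant of those of \cite{LS}. Complete $V_1(x),V_2(x)$ to a basis by vectors $e_1,\dots,e_{n-2}$, and use
\[
(s,v,w)\longmapsto\exp(vV_2)\Big(\gamma(s)+\sum w_ie_i\Big)
\]
as a chart at $x$. Write $U=(v,w)$. Then $\gamma=\{U=0\}$ and $V_2=\partial_v$. The field $\tilde V=V_1+G'(s)V_2$ equals $\partial_s$ on $\gamma$.

\begin{lemma}\label{calib}
Near $x$ there is a smooth function $Z$, vanishing on $\gamma$, with $dZ=\pm\lambda(s)$ along $\gamma$, such that $V_2Z=0$ and $c|U|^2\le\tilde VZ\le C|U|^2$.
\end{lemma}

\begin{proof}
Since $\lambda(s)$ annihilates $\partial_s$ and $\partial_v$, we can write $\lambda(s)=a(s)\cdot dw$. Put $z=a(s)\cdot w$. Then $V_2z=0$, and $dz=\lambda$ on $\gamma$. Because $\langle\lambda,V_2\rangle=0$, the covector $\lambda(s)$ is transported by the flow of $\tilde V$. Hence $\tilde Vz$ and its differential vanish on $\gamma$. At $x$,
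\[
\partial_v^2\tilde Vz=\langle\lambda_0,[V_2,[V_2,V_1]]\rangle\ne0,
\]
and after a change of sign this number is positive. Take $Z=z+K_0\,s|w|^2$. At $x$, the Hessian of $\tilde VZ$ in $U$ is that of $\tilde Vz+K_0|w|^2$. It is positive definite for large $K_0$.
\end{proof}

We now rescale by $\ell$. Put $G_\ell(u)=\ell^{-1}G(\ell u)$. On bounded sets, $G_\ell$ and each of its derivatives are $O(\ell)$. Let $b$ be a planar path starting at $0$, and let $X$ be the solution driven by $\ell b$. Write $(\ell S,\ell U)$ for the coordinates of $X$, and put
\[
\xi=b^1,\qquad\eta=b^2-G_\ell(b^1),\qquad Y=(S-\xi,U),\qquad Z_t=\ell^{-3}Z(X_t).
\]
We have
\[
V_1\,db^1+V_2\,db^2=\tilde V\,d\xi+V_2\big(d\eta+(G_\ell'(\xi)-G_\ell'(S))\,d\xi\big).
\]
Therefore
\begin{equation}\label{normal}
dY=A(\xi,Y)\,d\xi+e\,d\eta,\qquad dZ=Q(\xi,Y)\,d\xi,\qquad Y_0=0,\quad Z_0=0,
\end{equation}
where $e$ is the unit vector in the direction $v$. On bounded sets, and uniformly in $\ell$, the coefficients have the following properties:
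\begin{itemize}
\item $A/\ell$ and $Q$ are bounded together with their derivatives;
\item $A(\xi,0)=0$, and the first component of $A$ vanishes whenever $U=0$;
\item $c|U|^2\le Q\le C|U|^2$.
\end{itemize}
We apply \eqref{normal} only to drivers whose $q$-variation, for some $q<2$, is bounded independently of $\ell$. Thus $X$ stays in the chart and $(\xi,Y)$ stays in a fixed bounded set. The endpoint is $y$ if and only if $\Psi(b):=(S_1-1,U_1)$ vanishes.

For $H>1/2$ and a noise intensity $\eps\ge0$, we put
\begin{equation}\label{tau}
\tau=\eps^{2/(3-2H)},\qquad\text{so that}\quad\eps=\tau^{3/2-H}.
\end{equation}
We fix $K$ so large that the event $\{\|B\|_\alpha\le K,\ |\langle g,B\rangle|\le K\}$ has probability at least $3/4$ whenever $\|g\|\le2$. The next lemma, proved in the Appendix, says that typical noise in $\xi$ is negligible in \eqref{normal}.

\begin{lemma}\label{noise}
Let $H>1/2$ and $b=g+\eps\omega$, with $|\dot g|_2\le C$ and $\|\omega\|_\alpha\le K$. Let $\Xi$ stand for $Y$ or for $U$, and let $j\in\{1,2\}$. Let $F(\xi,Y)$ be smooth, with $|F|\le C|\Xi|^j$ and $|\nabla F|\le C|\Xi|^{j-1}$. Then for small $\eps$
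\[
\sup_{t\le1}\Big|\eps\int_0^tF(\xi,Y)\,d\omega^1\Big|\le C'\tau^{1/9}\big(|\Xi|_2+\tau^{7/4}\big)^j,
\]
where $C'$ does not depend on $\ell$ or $\eps$.
\end{lemma}

\subsection{The best parametrization}
By \eqref{normal}, the trajectory stays in $\gamma$ if and only if $\eta=0$. Such a trajectory ends at $y$ if and only if $\xi_1=1$.

\begin{proposition}\label{param}
For small $\ell$, the functional $\|u\|^2+\|G_\ell(u)\|^2$ has a unique minimizer $u$ on $\{u\in\msh:u(1)=1\}$. It satisfies
\[
\|u-R\|_{W^{m+\delta}}\le C\ell^2 .
\]
Put $h=(u,G_\ell(u))$, and $k^\perp=k^2-G_\ell'(u)k^1$ for a planar path $k$. Then $\|h\|\le2$, and for some $|c_0|\le2$,
\begin{equation}\label{EL}
\langle h,k\rangle=c_0\,k^1(1)+\langle G_\ell(u),k^\perp\rangle,\qquad k\in\msh .
\end{equation}
\end{proposition}

\begin{proof}
A minimizer exists by weak lower semicontinuity. Comparison with $R$ gives $\|h\|\le2$. Define $T(u)\in\msh$ by
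\[
\langle T(u),\phi\rangle=-\langle G_\ell(u),G_\ell'(u)\phi\rangle .
\]
The Euler--Lagrange equation is $u-T(u)=c_0R$. This is \eqref{EL}, and it can be written
\[
u=R+T(u)-T(u)(1)\,R .
\]
On bounded subsets of $\msh$, the size and the Lipschitz constant of $T$ are $O(\ell^2)$. The same is true in $\msh\cap W^{m+\delta}$, by \eqref{shift} and because $W^{m-\delta}$ is an algebra. So the equation has a unique solution in the ball of radius $2$ of $\msh$. It also has a solution within $C\ell^2$ of $R$ in $W^{m+\delta}$. The two coincide.
\end{proof}

If $H>1/2$, then $W^{m+\delta}\subset C^1$ and $H\le\dot R\le2H$. So for small $\ell$,
\begin{equation}\label{speed}
\tfrac13\le\dot u\le3 .
\end{equation}
If $H<1/2$, the Sobolev embedding gives $\dot u\in L^{1/(1-H-\delta)}$. So
\begin{equation}\label{start}
\int_0^r|du|\le Cr^{H+\delta},\qquad r\le1 .
\end{equation}

\subsection{Reaching the endpoint with a loop}\label{secloop}
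In this subsection $\ell$ is fixed and constants may depend on it. For a scalar path $\eta$, let $\mathcal L\eta$ be the solution of
\[
\mathcal Y_t=\eta_te+\int_0^t\partial_YA(u,0)\,\mathcal Y\,du .
\]
Then $|(\mathcal L\eta)_1|\le|\eta_1|+C\int|\eta|\,|du|$, and
\[
D\Psi(h)k=(k^1(1),0)+(\mathcal Lk^\perp)_1 .
\]
Since $\gamma$ has corank one, the range $E$ of $D\Psi(h)$ is the hyperplane annihilated by $\lambda(\ell)$. Choose smooth $k_1,\dots,k_{n-1}\in\msh$ whose images form a basis of $E$.

Fix $f,\varphi\in C_c^\infty(0,1)$ with $\int f^2\,d\varphi=1$. For small $\tau$, choose an interval $I_\tau=[t_\tau,t_\tau+\tau]\subset[1/3,2/3]$ with $\int_{I_\tau}|du|\le C\tau$. One exists because $u$ has bounded variation. Put
\[
\varphi_\tau(t)=\tau\varphi\Big(\frac{t-t_\tau}\tau\Big),\qquad f_\tau(t)=\pm\tau f\Big(\frac{t-t_\tau}\tau\Big),
\]
with the sign chosen so that $\langle G_\ell(u),f_\tau\rangle\le0$. For constants $M,M'\ge1$ and $\zeta=(\zeta_0,\dots,\zeta_{n-1})\in[-1,1]^n$, define
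\[
k^\zeta=(0,f_\tau)+M\zeta_0\big(\varphi_\tau,G_\ell'(u)\varphi_\tau\big)+M'\tau^{3/2}\sum_{i=1}^{n-1}\zeta_ik_i .
\]
By \eqref{EL}, the second term is orthogonal to $h$. Using \eqref{scale} and $2-2H<3/2$, we get
\begin{equation}\label{cost}
\|k^\zeta\|^2\le C_{M,M'}\,\tau^{2-2H},\qquad\langle h,k^\zeta\rangle\le C_{M,M'}\,\tau^{2-2H}.
\end{equation}

\begin{lemma}\label{closing}
There are $M,M'$ such that the following holds for small $\tau$. Let $\beta$ be a continuous planar path with $\beta_0=0$ and $\int|\beta|^2(dt+|du|)\le\tau^3$. Assume one of the following:
\begin{enumerate}
\item[(a)] $H>1/2$, $|\beta|_\infty\le\tau^{3/2}$ and $\beta=\eps\omega$, with $\eps$ as in \eqref{tau} and $\|\omega\|_\alpha\le K$;
\item[(b)] $\beta^1=0$, and $\beta^2$ has total variation at most one and vanishes on $[1/3,1]$.
\end{enumerate}
Then $\Psi(h+\beta+k^\zeta)=0$ for some $\zeta\in[-1,1]^n$.
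\end{lemma}

\begin{proof}
Below, $C$ is independent of $M$ and $M'$. The symbols $O_*$ and $o$ may depend on them, and $\tau$ is small depending on them. All estimates are uniform in $\zeta$ and $\beta$.

Write $\xi=g+\beta^1$, where $g$ is the first component of $h+k^\zeta$. Then $\int|dg|\le C$. Also $\xi-u$ is $O_*(\tau)$ on $I_\tau$ and $O_*(\tau^{3/2})$ elsewhere. By Taylor's formula,
\[
\eta=\eta^0+M'\tau^{3/2}\sum\zeta_ik_i^\perp,\qquad\eta^0=\beta^\perp+f_\tau+O(|\xi-u|^2).
\]
Consequently
\begin{gather*}
\int|\eta^0|^2(dt+|du|)\le C\tau^3,\qquad|\eta^0_1|\le C\tau^{3/2},\\
\eta=f_\tau+O_*(\tau^{3/2})\ \text{ on }I_\tau,\qquad\int|\eta|\,|dg|\le CM'\tau^{3/2}.
\end{gather*}
Integrals against $d\beta^1$ vanish in case (b) and are controlled by Lemma \ref{noise} in case (a). Gronwall's lemma applied to \eqref{normal} therefore gives
\[
|Y-\eta e|_\infty\le CM'\tau^{3/2},\qquad\text{hence}\qquad\int|Y|^2(dt+|du|)\le CM'^2\tau^3 .
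\]

We next linearize. We have $\int|Y|\,|d(g-u)|=O_*(\tau^2)$ and
\[
\int\big(|\xi-u|\,|Y|+|Y|^2\big)|du|=O_*(\tau^{5/2}).
\]
It follows that
\[
Y_t=\eta_te+\int_0^t\partial_YA(u,0)\,Y\,du+o(\tau^{3/2})
\]
uniformly in $t$. So $Y_1=(\mathcal L\eta)_1+o(\tau^{3/2})$, and
\begin{equation}\label{lin}
\Big|\Psi(h+\beta+k^\zeta)-M'\tau^{3/2}\sum\zeta_i\,D\Psi(h)k_i\Big|\le C\tau^{3/2}.
\end{equation}

In the same way,
\[
Z_1=\int Q\,du+M\zeta_0\int Q\,d\varphi_\tau+o(\tau^3).
\]
The first integral is at most $CM'^2\tau^3$ in absolute value. On $I_\tau$ we have $Y=f_\tau e+O_*(\tau^{3/2})$. Thus $Q=L_\tau f_\tau^2+o(\tau^2)$ there, with $L_\tau=\frac12\partial_v^2Q(u(t_\tau),0)\ge c$. Hence
\begin{equation}\label{quad}
|Z_1-M\zeta_0L_\tau\tau^3|\le CM'^2\tau^3 .
\end{equation}

Let $\Psi_1,\dots,\Psi_{n-1}$ be the coordinates, in the basis $D\Psi(h)k_i$, of the orthogonal projection of $\Psi$ on $E$. Choose $M'$ large, and then $M$ large. By \eqref{lin}, $\Psi_i$ has the sign of $\zeta_i$ on the faces $\zeta_i=\pm1$. By \eqref{quad}, $Z_1$ has the sign of $\zeta_0$ on the faces $\zeta_0=\pm1$. The Poincar\'e--Miranda theorem gives a common zero of these $n$ continuous functions of $\zeta$. Since $dZ=\pm\lambda(\ell)$ at $y$, the function $Z$ and the $\Psi_i$ form local coordinates centred at $y$. The endpoint is $O_*(\tau^{3/2})$-close to $y$, so it equals $y$.
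\end{proof}

\subsection{Loss of optimality when $H<1/2$}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Changing the signs of $V_2$ and $B^2$ if necessary, assume $\varkappa>0$. For small $\ell$, the path $h^2=G_\ell(u)$ is then non-negative, and $h^2(1)>0$. A minimizer whose trajectory lies in $\gamma$ must be $\ell h$, by Proposition \ref{param}. So it suffices to find $b\in\msh$ with $\Psi(b)=0$ and $\|b\|<\|h\|$.

Since $m<1$, the number $\|h^2\|^2$ is a constant multiple of the minimum of
\[
\iint_{\mr^2}\frac{|F(a)-F(a')|^2}{|a-a'|^{1+2m}}\,da\,da'
\]
over the continuous extensions $F$ of $h^2$. Let $F$ be the minimizer. Truncation shows that $0\le F\le\max h^2$, and $(-\Delta)^mF=0$ outside $[0,1]$. M.~Riesz's Poisson formula on $(-1,0)$, see \cite{Bu}, gives for $-1<a<0$
\[
F(a)=c\int_{\mr\setminus(-1,0)}\Big(\frac{|a|\,|1+a|}{|a'|\,|1+a'|}\Big)^m\frac{F(a')}{|a-a'|}\,da' .
\]
Thus we have the Hopf-type bound $F(a)\ge c|a|^m$ for $-1/2\le a\le0$. On the other side of the origin, \eqref{start} and \eqref{delta} give
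\[
F(a)\le Cu(a)^2\le Ca^{2(H+\delta)}=o(a^m),\qquad a\downarrow0 .
\]

Fix a non-zero $\phi\ge0$ in $C_c^\infty(1,2)$, and put $\phi_r=\phi(\cdot/r)$. The function $(-\Delta)^m\phi$ is bounded, and it is strictly negative outside $[1,2]$. Since $F\ge0$ is the minimal extension, for small $r$ we have
\begin{align*}
\langle h^2,\phi_r\rangle&=c\int_\mr F\,(-\Delta)^m\phi_r\\
&\le r^{1-2m}\Big(C\sup_{[r,2r]}F-c\inf_{[-2r,-r]}F\Big)\le-c\,r^{1-m}.
\end{align*}
Take $\beta=(0,\theta r^m\phi_r)$. Then $\langle h,\beta\rangle\le-c\theta r$, and $\|\beta\|^2\le C\theta^2r$ by \eqref{scale}. Fix $\theta>0$ so small that $\langle h,\beta\rangle+\|\beta\|^2\le-c'r$ with $c'>0$. By \eqref{start},
\[
\int|\beta|^2(dt+|du|)\le Cr^{1+3H+\delta}=:\tau^3 .
\]
For small $r$, Lemma \ref{closing}(b) provides $b=h+\beta+k^\zeta$ with $\Psi(b)=0$. By \eqref{cost},
\[
\tfrac12\|b\|^2-\tfrac12\|h\|^2\le\langle h,\beta\rangle+\|\beta\|^2+\langle h,k^\zeta\rangle+\|k^\zeta\|^2\le-c'r+C\tau^{2-2H}.
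\]
By \eqref{delta}, $\tau^{2-2H}=o(r)$. So the right side is negative for small $r$.
\end{proof}

\subsection{Rigidity when $H>1/2$}
The next lemma plays the role of the main inequality of \cite{LS}. It must also hold in the presence of noise.

\begin{lemma}\label{rigid}
Let $H>1/2$ and $b=h+k+\eps\omega$, with $\|k\|\le20$ and $\|\omega\|_\alpha\le K$. Let $\eps\ge0$ be small, depending on $\ell$, and suppose that $|\Phi(\ell b)-y|\le\tau^5$. Put $\sigma=\max(\tau,\|k\|^{1/(1-H)})$. Then
\[
|\eta|_2\le C\sigma^{3/2},\qquad|\langle h,k\rangle|\le C\ell\,\sigma^{2-2H}+C\eps,
\]
where $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Note that $\sigma$ is bounded, and that $|Z_1|+|S_1-1|\le\tau^4$ for small $\eps$.

\emph{Step 1: $|U|_2\le C\sigma^{3/2}$.} Let $\Lambda\ge1$ be a constant to be chosen. If $\Lambda\sigma>1$ the claim is trivial, because $U$ is bounded. Otherwise consider an interval of length $l=\Lambda\sigma$. By \eqref{HLS} and \eqref{speed}, the $1/\alpha$-variation of $b$ on it is at most
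\[
C(l+\|k\|l^H+\eps l^\alpha)\le Cl .
\]
So $U$ oscillates by at most $Cl$ there, and $|U|_\infty\le|U|_2/\sqrt l+Cl$. That is,
\begin{equation}\label{sup}
\sigma|U|_\infty^2\le2\Lambda^{-1}|U|_2^2+C\Lambda^2\sigma^3 .
\end{equation}
Now $\int Q\,du=Z_1-\int Q\,dk^1-\eps\int Q\,d\omega^1$. We bound the left side below by \eqref{speed}. On the right side we use \eqref{HLS}, the inequality $|Q|_{1/H}\le C|U|_2^{2H}|U|_\infty^{2-2H}$, and Lemma \ref{noise}. This gives
\[
c|U|_2^2\le\tau^4+C|U|_2^{2H}\big(\sigma|U|_\infty^2\big)^{1-H}+C\tau^{1/9}\big(|U|_2+\tau^{7/4}\big)^2 .
\]
For small $\eps$, the weighted arithmetic-geometric mean inequality yields
\[
|U|_2^2\le C\sigma|U|_\infty^2+C\sigma^3,
\]
with $C$ independent of $\Lambda$. Insert \eqref{sup} and take $\Lambda$ large.

\emph{Step 2.} The first component of $A$ is $O(\ell|U|)$, and $|\dot u+\dot k^1|_2\le C$. By \eqref{normal}, the Cauchy--Schwarz inequality and Lemma \ref{noise}, we get $|S-\xi|_\infty\le C\ell\sigma^{3/2}$. Hence $|Y|_2\le C\sigma^{3/2}$. The same argument then gives $|Y-\eta e|_\infty\le C\sigma^{3/2}$. This proves the bound on $\eta$. Since $\xi_1=1+k^1(1)+\eps\omega^1_1$, it also shows that
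\begin{equation}\label{end}
|k^1(1)|\le C\ell\sigma^{3/2}+C\eps .
\end{equation}

\emph{Step 3.} Put $\bar\eta=G_\ell(u)+k^2-G_\ell(u+k^1)$. Then
\[
\|\bar\eta\|\le C\sigma^{1-H},\qquad\|k^\perp-\bar\eta\|\le C\|k\|^2,\qquad\|\bar\eta-\eta\|_\alpha\le C\eps .
\]
Also $\|G_\ell(u)\|_{W^{m+\delta}}\le C\ell$. So \eqref{EL} and \eqref{shift} give
\begin{equation}\label{pair}
|\langle h,k\rangle|\le2|k^1(1)|+C\ell\|\bar\eta\|_{W^{m-\delta}}+C\ell\|k\|^2 .
\end{equation}
Let $J$ be a Sobolev extension to $\mr$ followed by a frequency cutoff at $1/\sigma$. We write
\[
\bar\eta=(\bar\eta-J\bar\eta)+J\eta+J(\bar\eta-\eta).
\]
Since $\alpha>1-\delta$, the $\alpha$-H\"older norm dominates that of $W^{1-\delta}$. Therefore
\begin{align*}
\|\bar\eta\|_{W^{m-\delta}}&\le C\sigma^\delta\|\bar\eta\|+C\sigma^{\delta-m}|\eta|_2+C\sigma^{1-m}\|\bar\eta-\eta\|_{W^{1-\delta}}\\
&\le C\sigma^{1-H+\delta}+C\eps\,\sigma^{1/2-H}\le C\sigma^{2-2H}.
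\end{align*}
The last step uses $\delta>1-H$ and $\eps\le\sigma^{3/2-H}$. With \eqref{end} and \eqref{pair}, this finishes the proof.
\end{proof}

Take $\eps=0$ in the lemma. If $\Psi(h+k)=0$ and $\|k\|\le20$, then $|\langle h,k\rangle|\le C\ell\|k\|^2$. So for small $\ell$,
\[
\|h+k\|^2\ge\|h\|^2+\tfrac12\|k\|^2 .
\]
If $\|k\|>20$, then trivially $\|h+k\|>\|h\|$. Hence $\ell h$ is the unique minimizer, and $d_H(x,y)=\ell\|h\|$. By \eqref{speed}, its trajectory is $\gamma([0,\ell])$. This proves the first assertion of Theorem \ref{main}(1).

\section{Short-time asymptotics of the density}

\subsection{The density along an abnormal curve}
Let $H>1/2$. Put $\eps=t^H/\ell$, define $\tau$ by \eqref{tau}, and let $N=1/\tau$. Then
\[
\frac{d_H^2(x,y)}{2t^{2H}}=\frac{\|h\|^2}{2\eps^2},\qquad N=\ell^{\frac2{3-2H}}\,t^{-\frac{2H}{3-2H}},\qquad\tau^{2-2H}=\eps^2N .
\]
Since $H>1/2$, we also have $1/\eps=o(N)$. The following reduction to an expectation is proved in the Appendix.

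\begin{lemma}\label{mall}
Let $\mathcal A$ be the event $\{|\Phi(\ell(h+\eps B))-y|\le\tau^5\}$. There is a constant $C$, depending on $\ell$, such that for small $\eps$
\[
p(t;x,y)\le C\eps^{-C}e^{-\|h\|^2/2\eps^2}\ \me\big[e^{-2\langle h,B\rangle/\eps};\mathcal A\big]^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in \eqref{stretched}]
We split $B$ into a typical path and a Cameron--Martin path, as in \cite{CLL}. Apply Borell's inequality to
\[
\Omega_0=\{\|\omega\|_\alpha\le K,\ |\langle h,\omega\rangle|\le K\},
\]
and put $\bar\rho=\rho(B)+1$. Almost surely $\eps B=k+\eps\omega$, with $\omega\in\Omega_0$ and $\|k\|\le\eps\bar\rho$. On $\mathcal A\cap\{\eps\bar\rho\le20\}$, Lemma \ref{rigid} gives
\begin{equation}\label{weight}
|\langle h,B\rangle|/\eps\le C_1\ell\max(\bar\rho^2,N)+o(N),
\end{equation}
with $C_1$ independent of $\ell$. On $\{\eps\bar\rho>20\}$ we have
\[
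|\langle h,B\rangle|/\eps\le(2\bar\rho+K)/\eps\le\bar\rho^2/10+o(N).
\]
Take $\ell$ so small that $C_1\ell\le1/10$. For small $\eps$, the bound $\mp(\rho>r)\le e^{-r^2/2}$ yields
\[
\me\big[e^{-2\langle h,B\rangle/\eps};\mathcal A,\ \bar\rho^2>N\big]\le e^{o(N)}\,\me\big[e^{\bar\rho^2/5};\bar\rho^2>N\big]\le e^{-N/4}.
\]

On $\mathcal A\cap\{\bar\rho^2\le N\}$, Lemma \ref{rigid} applies with $\sigma=\tau$. Thus $|\eta|_2\le C\tau^{3/2}=C\eps\tau^H$, where
\[
\eta=\eps B^2+G_\ell(u)-G_\ell(u+\eps B^1).
\]
Condition on $B^1$, and use Anderson's inequality and \eqref{ball}. The probability of this event is at most $e^{-c_1N}$, with $c_1>0$ independent of $\ell$. By \eqref{weight},
\[
\me\big[e^{-2\langle h,B\rangle/\eps};\mathcal A,\ \bar\rho^2\le N\big]\le\exp\big((2C_1\ell-c_1+o(1))N\big).
\]
We choose $\ell_0$ with $2C_1\ell_0<c_1$ and apply Lemma \ref{mall}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{stretched}]
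Let $k^\zeta$ be the family of Lemma \ref{closing}, and put
\[
\Omega=\{|\omega|_\infty\le\tau^H/2\}\cap\Omega_0\cap\Big\{\sup_\zeta|\langle k^\zeta,\omega\rangle|\le1\Big\}.
\]
The family $k^\zeta$ is affine in $\zeta$ and its norm tends to zero, so the probability of the last event tends to one. The three sets are symmetric and convex. The Gaussian correlation inequality and \eqref{ball} give $\mp(\Omega)\ge e^{-CN}$.

Let $\omega\in\Omega$. Since $\int|du|=1$, the path $\beta=\eps\omega$ satisfies the hypotheses of Lemma \ref{closing}(a). So the map $\zeta\mapsto\Phi(\ell(h+k^\zeta+\eps\omega))$ takes the value $y$. Its Lipschitz constant is bounded. Apply Lemma \ref{average} with $g^\zeta=(h+k^\zeta)/\eps$. By \eqref{cost}, for every $\zeta$,
\[
-\log\mathcal D(\zeta,\omega)\le\frac{\|h\|^2+C\tau^{2-2H}}{2\eps^2}+\frac{K+1}\eps\le\frac{\|h\|^2}{2\eps^2}+CN .
\]
This gives the lower bound and completes the proof of Theorem \ref{main}.
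\end{proof}

\subsection{Martinet and Engel points}
We first record the lower bound at a non-singular minimizer. The argument is the usual one and needs neither uniqueness nor non-degeneracy.

\begin{proposition}\label{regular}
Let $H\in(1/4,1)$. If some minimizer from $x$ to $y$ is not singular, then \eqref{gauss} holds.
\end{proposition}

\begin{proof}
Call this minimizer $g$, and put $\eps=t^H$. By Lagrange's rule, $\langle g,\cdot\rangle=\nu\cdot D\Phi(g)$ for some $\nu\in\mr^n$. Choose $g_1,\dots,g_n\in\msh$ whose images under $D\Phi(g)$ form the standard basis. Let $\Omega$ be an event of positive probability on which the rough path norm of $\omega$ and the numbers $\langle g_i,\omega\rangle$ are bounded. For a constant $M$, put $g_\zeta=M\sum\zeta_ig_i$ and
\[
F(\eps,\zeta)=\Phi(g+\eps\omega+\eps g_\zeta).
\]
This is the endpoint of a rough differential equation driven by $(\omega,g,g_1,\dots,g_n)$, whose vector fields depend smoothly on $(\eps,\zeta)$. Its derivatives of order at most two are therefore bounded uniformly on $\Omega$, see \cite[Chapters 9 and 11]{FV}. Hence $F$ is $C\eps$-Lipschitz in $\zeta$, and
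\[
F(\eps,\zeta)=y+\eps\big(\Theta(\omega)+M\zeta\big)+O(\eps^2).
\]
Here $\Theta(\omega)=D\Phi(g)\omega$ is the Young integral of a deterministic path against $\omega$. It is bounded on $\Omega$, and $\nu\cdot\Theta(\omega)=\langle g,\omega\rangle$ almost surely.

Take $M$ large. For small $\eps$, the Poincar\'e--Miranda theorem gives $\zeta^*\in[-1,1]^n$ with $F(\eps,\zeta^*)=y$. At this point $\Theta(\omega)+M\zeta^*=O(\eps)$. With $g^\zeta=g/\eps+g_\zeta$ we get
\[
-\log\mathcal D(\zeta^*,\omega)=\frac{\|g\|^2}{2\eps^2}+\frac{\nu\cdot(\Theta(\omega)+M\zeta^*)}\eps+O(1)=\frac{\|g\|^2}{2\eps^2}+O(1).
\]
Lemma \ref{average} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We first describe the singular controls. Let $k\ne0$ be singular, with trajectory $X$ and Jacobian $J$. Since
\[
D\Phi(k)\phi=\sum_i\int_0^1J_1J_t^{-1}V_i(X_t)\,d\phi^i_t,
\]
there is a non-zero lift $(X_t,\Lambda_t)$, driven by $k$ along $\vec V_1,\vec V_2$, such that $\Lambda_t$ annihilates $V_1$ and $V_2$. Put $\pi_0(t)=\langle\Lambda_t,[V_1,V_2](X_t)\rangle$. The chain rule for Young integrals gives $\pi_0\,dk^1=\pi_0\,dk^2=0$. On a component of $\{\pi_0\ne0\}$ the control is constant, and hence so is $\pi_0$. By continuity such a component would be all of $[0,1]$, which contradicts $k\ne0$. Thus $\pi_0\equiv0$, and $\Lambda_0$ is a multiple of $\lambda_0$. In particular $\gamma$ has corank one.

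Normalize $\Lambda_0=\lambda_0$. Differentiating $\pi_0=0$ gives $\pi_1\,dk^1+\pi_2\,dk^2=0$. If $\|k\|$ is small, $\pi_2$ does not vanish along the lift. The lift is then driven by the scalar path $k^1$ along the single field $\vec V_1-(\pi_1/\pi_2)\vec V_2$. So $X_t=\gamma(k^1_t)$.

By \cite{GOT}, $d_H(x,y)\to0$ as $y\to x$. Hence there is a neighbourhood $\mathcal O$ of $x$ such that every singular minimizer from $x$ to a point $y\in\mathcal O\setminus\{x\}$ has its trajectory in $\gamma$. Replacing $(V_1,V_2)$ by $(-V_1,-V_2)$ shows that Theorem \ref{main} also holds for negative $\ell$. We shrink $\mathcal O$ so that it applies to every point of $\gamma\cap\mathcal O$ other than $x$.

If $y\notin\gamma$, no minimizer is singular. The same is true if $y\in\gamma$, $H<1/2$ and $\varkappa\neq0$, by Theorem \ref{main}(2). In both cases Proposition \ref{regular} gives \eqref{gauss}. The remaining case is Theorem \ref{main}(1).
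\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{noise}}
We may assume $\eps>0$. Divide $[0,1]$ into equal intervals $I$ of length $\Delta\asymp\tau^{7/4}$. The $1/\alpha$-variation of $\eps\omega$ on $I$ is at most $K\eps\Delta^\alpha\le C\tau^{1/9}\Delta$, because
\[
\tfrac32-H-\tfrac74(1-\alpha)=\tfrac14(3\alpha-1)-(H-\alpha)\ge\tfrac18-\tfrac1{100}>\tfrac19 .
\]
Put $\kappa_I=\int_I|\dot g|\,dt+\Delta$ and $\mu_I=\inf_I|\Xi|+\kappa_I$. The $1/\alpha$-variation of $b$ on $I$ is at most $C\kappa_I$, and hence so is that of $(\xi,Y)$. Therefore $\sup_I|\Xi|\le C\mu_I$. The supremum and the $1/\alpha$-variation of $F(\xi,Y)$ on $I$ are then at most $C\mu_I^j$. By Young's inequality, the integral of $F$ against $\eps\,d\omega^1$ over any subinterval of $I$ is at most $C\tau^{1/9}\Delta\mu_I^j$ in absolute value. Finally, by the Cauchy--Schwarz inequality,
\[
\Delta\sum_I\mu_I^2\le C\big(|\Xi|_2^2+\Delta^2|\dot g|_2^2+\Delta^2\big),\qquad\Delta\sum_I\mu_I\le\Big(\Delta\sum_I\mu_I^2\Big)^{1/2}.
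\]
Summing over $I$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{mall}}
Let $\tilde X$ be the solution driven by $\ell(h+\eps B)$, and let $J$ be its Jacobian. By the pathwise estimates of \cite{HN,NuS}, all Malliavin--Sobolev norms of $\tilde X_1$, and all moments of $J_1$ and $J_1^{-1}$, are bounded uniformly in $\eps\le1$.

We claim that the Malliavin matrix $\Gamma$ of $\tilde X_1$ satisfies
\begin{equation}\label{inverse}
\|\Gamma^{-1}\|_{L^q(\mp)}\le C_q\,\eps^{-C}\quad\text{for every }q<\infty,
\end{equation}
with $C$ independent of $q$. Without the shift $h$, this estimate is proved in \cite[Section 3]{BOZ}. We reduce to that case by using only a short initial time interval.

Write $\Gamma=J_1\mathcal C_1J_1^*$, where
\[
\theta^*\mathcal C_r\theta=\ell^2\eps^2\sum_i\big\|\mathbf 1_{[0,r]}\,\theta^*J^{-1}V_i(\tilde X)\big\|^2_{\mathcal H}.
\]
Here $\|\cdot\|_{\mathcal H}$ is the norm of Wiener integrands, a multiple of the homogeneous Sobolev norm of order $1/2-H$ on $\mr$. This order lies in $(-1/2,1/2)$, so multiplication by $\mathbf 1_{[0,r]}$ is bounded for this norm, uniformly in $r$ (see \cite{St}, and use dilations). Thus $\mathcal C_1\ge c\,\mathcal C_r$.

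Take $r=\eps^{1/(1-H)}$, so that $\eps r^H=r$. By self-similarity, $\mathcal C_r$ has the law of the corresponding matrix at time one for the driver $\ell r(B+h_r)$, where $h_r=h(r\,\cdot)/r$. We have $\dot h\in W^{m-1+\delta}$ with $1/2<m-1+\delta<1$. So $\dot h_r=\dot h(r\,\cdot)$ is bounded in that space, and $\|h_r\|\le C$. By the Cameron--Martin theorem and the Cauchy--Schwarz inequality, the $L^q$ norm of $\mathcal C_r^{-1}$ is at most a constant times the $L^{2q}$ norm of the same matrix for the driver $\ell rB$. The latter is at most $C_qr^{-C}$, by \cite{BOZ} and the moment bounds for the Jacobian. This proves \eqref{inverse}.

Let $\chi$ be a smooth function supported in the unit ball and equal to one near $0$. Put
\[
\mathcal W=e^{-\langle h,B\rangle/\eps}\,\chi\big((\tilde X_1-y)/\tau^5\big).
\]
By the Cameron--Martin theorem, $e^{\|h\|^2/2\eps^2}p(t;x,y)$ is the value at $y$ of the density of the measure $\me[\mathcal W;\tilde X_1\in\cdot\,]$. The integration by parts formula \cite[Propositions 2.1.4 and 2.1.5]{Nu}, applied $n$ times, and \eqref{inverse} bound this density by $C\eps^{-C}\|\mathcal W\|_{\mathbb D^{n,3/2}}$. Each Malliavin derivative of $\mathcal W$ of order at most $n$ is bounded in norm by $\eps^{-C}e^{-\langle h,B\rangle/\eps}\mathbf 1_{\mathcal A}$ times a random variable whose moments are bounded uniformly in $\eps$. H\"older's inequality completes the proof. \qed

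\end{document}
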